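# Hopf monoidal comonads and non-canonical isomorphisms

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Chikhladze, Lack and Street proved that a monoidal comonad on a coclosed monoidale is Hopf exactly when its coalgebras inherit the coclosed structure through a canonical comparison. We show that, for finite comonads satisfying a dualizability condition, arbitrary isomorphisms of objects can replace that comparison. Neither finiteness nor dualizability can be omitted. The result applies to finite projective bialgebroids over any base algebra. The method also shows, without any braiding, that a finite semisimple monoidal category with weak duals is autonomous.

## 1. Introduction

A strong monoidal functor $U$ between right closed monoidal categories comes with a comparison

$$U(b^a)\longrightarrow (Ub)^{Ua} \tag{1.1}$$

between right internal homs. When $U$ forgets the action of a bialgebra, invertibility of 1.1 singles out the Hopf algebras. Schauenburg [1] extended this to bialgebroids, and Bruguières, Lack and Virelizier [2] to opmonoidal monads. Chikhladze, Lack and Street [3] worked in a right autonomous monoidal bicategory admitting the Eilenberg-Moore construction for comonads. Their Theorem 4.3 says that a monoidal comonad $g$ on a right coclosed monoidale $E$ is right Hopf if and only if $E^g$ is right coclosed and $u:E^g\to E$ is strong right coclosed.

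Böhm and Lack [4] later related the Hopf condition to antipodes when $E$ is a naturally Frobenius map-monoidale. Street [5] lifted internal homs one at a time in enriched categories. Calderón, Higuera and Rubiano [6] recognize Hopf monads on a finite tensor category from an integral satisfying a triangle identity. Each of these criteria asks particular morphisms to be invertible or to satisfy equations.

Our purpose is to remove the word "strong" from the theorem of [3]. Abstract and canonical isomorphisms were distinguished in a similar context by Fausk, Hu and May [7], and Lack [8] found other situations in which the former force the latter. Theorem 4.2 concerns a finite monoidal comonad, in any monoidal bicategory, which takes injective points to dualizable ones. It says that *such a comonad is right Hopf if and only if the two sides of 1.1 are isomorphic as objects*. The isomorphisms need not be natural, and $E$ need not be coclosed. If the points of $E$ form an autonomous category, it is even enough that $\mathbf 1^a\neq0$ for all simple $a$.

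For quantum categories on finite-dimensional coalgebras, the theorem of [3] applies only when the base is coseparable. In that case our dualizability condition is automatic. One would like to dispense with it, and with finiteness, for all quantum categories. We show that neither is possible.

The same argument bears on the question of when weak duals are duals. Bakalov and Kirillov [9] raised this for the finite semisimple categories attached to modular functors. Etingof and Penneys [10] answered it for semisimple braided categories of moderate growth, and McRae [11] has treated non-semisimple categories which are braided and pivotal. The category of $\mathfrak{sl}_2$-crystals [10, 12] shows that the braiding cannot simply be dropped. Theorem 3.2 shows that it can be dropped for finite categories with flat projectives. Our tool is a trace inequality on the Grothendieck group. It is akin to the Perron-Frobenius arguments of [13] and [14], and the flatness step in Theorem 3.2 is related to the exactness theorem of [15].

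Section 2 is formal and frees the lifting theorem of [3] from its standing hypotheses. Section 3 deals with finite monoidal categories, and Section 4 contains the main theorem. Quantum groupoids and the counterexamples occupy Section 5.

## 2. The lifting of cohoms

Let $\mathcal M$ be any monoidal bicategory, written as a Gray monoid. Let $g=(g,\delta,\varepsilon,\phi,\phi_0)$ be a monoidal comonad on a monoidale $E=(E,p,j)$. For $a:A\to E$ and $y:X\to E$, put $a*y=p(a\otimes y)$. If $(a,\alpha)$ is a $g$-coalgebra, we have

$$\kappa_{a,y}=\Big(a*gy\xrightarrow{\ \alpha*1\ }ga*gy\xrightarrow{\ \phi\ }g(a*y)\Big).$$

This is a morphism of comonads, and the resulting lifting of $a*-$ is the tensor product of coalgebras.

Following [3], $g$ is *right Hopf* when $\kappa_{g,1_E}$ is invertible, where $g$ has the coaction $\delta$. *Left Hopf* is the mirror notion. If $g$ is right Hopf then every $\kappa_{a,y}$ is invertible. For cofree $a$ this follows by whiskering. In general we use the equalizer $a\to ga\rightrightarrows g^2a$, which splits in $\mathcal M(A,E)$ and so is preserved by both $-*gy$ and $g(-*y)$.

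For $z:A\otimes X\to E$, a *cohom* $\langle a,z\rangle$ is a morphism $y:X\to E$ with a 2-cell $\eta:z\Rightarrow a*y$ which is a universal arrow from $z$ to the functor $a*-$. Cohoms of coalgebras are defined in the same way. The following is an instance of adjoint lifting; compare [16] and [5].

**Proposition 2.1.** *Let $(a,\alpha)$ be a $g$-coalgebra.*

(a) *Suppose $g$ is right Hopf, $(z,\zeta)$ is a coalgebra, and $\langle a,z\rangle$ exists. Then $\langle a,z\rangle$ has a unique coaction making $\eta$ a coalgebra morphism, and it is then the cohom of the coalgebras.*

(b) *Fix $X$. Suppose all $\langle a,z\rangle$ exist, both for morphisms and for coalgebras, and that forgetting the coaction preserves them. Then $\kappa_{a,y}$ is invertible for all $y:X\to E$.*

*Proof.* (a) Put $y=\langle a,z\rangle$, and write $\bar f=(a*f)\eta$ for $f:y\Rightarrow y'$. The condition on a coaction $\upsilon$ is $\bar\upsilon=\kappa^{-1}(g\eta)\zeta$, which has exactly one solution. Naturality of $\kappa$ gives

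$$\overline{(gf)\upsilon}=\kappa^{-1}(g\bar f)\zeta. \tag{2.1}$$

Since $\kappa$ is a morphism of comonads, we have $(a*\varepsilon)\kappa^{-1}=\varepsilon$ and $(a*\delta)\kappa^{-1}=\kappa^{-1}(g\kappa)^{-1}\delta$. With 2.1 for $f=\upsilon$, these give $\varepsilon\upsilon=1$ and $\delta\upsilon=(g\upsilon)\upsilon$. For a coalgebra $(y',\upsilon')$ we have $\overline{\upsilon'f}=(a*\upsilon')\bar f$. Comparing this with 2.1 shows that $f$ is a coalgebra morphism if and only if $\bar f$ is.

(b) The forgetful functors commute with the left adjoints $\langle a,-\rangle$ by an invertible comparison. The corresponding comparison of right adjoints is $\kappa_{a,-}$. $\square$

To recover Theorem 4.3 of [3], call a cohom *stable* when it remains universal after composition with every $X'\to X$. If $\mathcal M$ is right autonomous, the functor $1_E*-$ is composition with $\hat p:E\to E^\circ\otimes E$. So $E$ is right coclosed exactly when all $\langle1_E,z\rangle$ exist and are stable, a condition that makes sense in any $\mathcal M$. If it holds and $E^g$ exists, with $u\dashv u^*$, then $\langle u,z\rangle=\langle1_E,z(u^*\otimes1)\rangle$ exists and is stable. Now apply Proposition 2.1 with $a=u$. Note that $u$ is strong right coclosed exactly when $\kappa_{u,1_E}$ is invertible, and that $\kappa_{u,1_E}(u^*\otimes1)$ is $\kappa_{g,1_E}$.

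## 3. The Grothendieck group of a finite monoidal category

Fix a field $k$; functors between $k$-linear categories will be $k$-linear. A category is *finite* when it is equivalent to the category of finite-dimensional modules over a finite-dimensional algebra. Between finite categories, right exact functors have right adjoints and left exact functors have left adjoints.

A *finite monoidal category* $\mathcal A$ is a finite category with a monoidal structure whose tensor product is right exact in each variable. We write $\mathbf 1$ for the unit. There are right internal homs, with $\mathcal A(x\otimes y,z)\cong\mathcal A(y,z^x)$. A *right dual* of $x$ is an object $v$ with morphisms $x\otimes v\to\mathbf 1$ and $\mathbf 1\to v\otimes x$ satisfying the triangle identities. We call $\mathcal A$ *autonomous* (or rigid) when every object has left and right duals. An object $x$ is *flat* when $x\otimes-$ and $-\otimes x$ are exact. Objects having both duals are flat.

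Write $[a]$ for the class of $a$ in the Grothendieck group, and $t\prec a$ when the simple object $t$ is a composition factor of $a$. Endomorphisms of this group are matrices, with $N_{ts}$ the coefficient of $[t]$ in $N[s]$. Inequalities are entrywise.

Suppose $\mathcal A$ has a flat projective generator $P$. Then

$$L[a]=[P\otimes a],\qquad M[a]=[a\otimes P]$$

define commuting non-negative matrices. Every object is a quotient of some $P^{\oplus n}$. Hence

$$t\prec z\otimes a\ \text{ implies }\ t\prec P\otimes a,\qquad t\prec a\otimes z\ \text{ implies }\ t\prec a\otimes P. \tag{3.1}$$

For a right exact $Q:\mathcal A\to\mathcal A$, define a matrix $q$ by $q[s]=[Qs]$ for simple $s$. Induction on length gives $[Qa]\le q[a]$ for all $a$.

**Lemma 3.1.** *Let $Q$ be right exact, and suppose there is an epimorphism $Q(P\otimes s)\to P\otimes Qs$ for each simple $s$. Then*

$$Lq[s]=[P\otimes Qs]\le[Q(P\otimes s)]\le qL[s]. \tag{3.2}$$

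*For every non-negative matrix $N$ commuting with $L$, the diagonal of $N(qL-Lq)$ is zero.*

*Proof.* The first inequality comes from the epimorphism and the second from right exactness. So $N(qL-Lq)$ is non-negative. Its trace vanishes, since $\operatorname{tr}(NqL)=\operatorname{tr}(LNq)=\operatorname{tr}(NLq)$. $\square$

**Theorem 3.2.** *For a finite monoidal category $\mathcal A$ with a flat projective generator, the following are equivalent:*

(i) *$\mathcal A$ is autonomous;*

(ii) *$\mathbf 1$ is semisimple and, for each simple $s$, some $s\otimes b$ has a composition factor in common with $\mathbf 1$.*

*If all objects are flat, these are also equivalent to:*

(iii) *$\mathbf 1^s\ne0$ for each simple $s$.*

*Proof.* Condition (i) implies (iii) and the flatness of all objects.

Assume (iii), with all objects flat. So each simple $s$ admits a non-zero morphism $s\otimes b\to\mathbf 1$, and for (ii) we need only show that $\mathbf 1$ equals its socle $a$. The morphism $a\otimes(\mathbf 1/a)\to\mathbf 1/a$ is both monic and zero. Hence $a\otimes(\mathbf 1/a)=0$, and likewise $(\mathbf 1/a)\otimes a=0$. Suppose $s\subseteq\mathbf 1/a$ is simple. Choose a simple subobject $e$ of the image of a non-zero $s\otimes b\to\mathbf 1$. Then $a\otimes e=0$ because $a\otimes s=0$, and $(\mathbf 1/a)\otimes e=0$ because $e\subseteq a$. This gives $e=0$, a contradiction.

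Now assume (ii). We prove (i) in four steps.

*Reduction.* Write $\mathbf 1=\bigoplus e_i$ with each $e_i$ simple. The orthogonal idempotents of the commutative algebra $\operatorname{End}(\mathbf 1)$ decompose $\mathcal A$ as the direct sum of the subcategories $\mathcal A_{ij}=e_i\otimes\mathcal A\otimes e_j$, with $e_i\in\mathcal A_{ii}$. For simple objects, write $s\rightsquigarrow t$ when $t\prec P\otimes s\otimes P$. By 3.1 and the flatness of $P$, this is a preorder.

Let $s\in\mathcal A_{ij}$ be simple. Then $e_i\rightsquigarrow s$ and $e_j\rightsquigarrow s$. By (ii) we have $e_i\prec s\otimes P$, so $s\rightsquigarrow e_i$ and $\mathcal A_{ji}\ne0$. The same argument for a simple object of $\mathcal A_{ji}$ gives $e_i\rightsquigarrow e_j$. Thus $s$, $e_i$ and $e_j$ are all equivalent. It follows that $\mathcal A$ is a product of monoidal categories, in each of which all simple objects are equivalent. So we may assume that *all entries of $LM$ are positive*.

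*Equality.* Let $Q$ be as in Lemma 3.1 and take $N=LM$. Since $N$ is positive and $qL-Lq$ is non-negative, we obtain $qL=Lq$. So equality holds throughout 3.2. Summing over $s=e_i$ gives

$$[P\otimes Q\mathbf 1]=[QP]=q[P]. \tag{3.3}$$

*Flatness.* Fix an object $x$ and take $Q=-\otimes x$. If $[Qa]=q[a]$ and $0\to a'\to a\to a''\to0$ is exact, then

$$q[a]=[Qa]\le[Qa']+[Qa'']\le q[a']+q[a'']=q[a],$$

so $[Qa'']=q[a'']$. By 3.3, therefore, $[Qa]=q[a]$ for every quotient $a$ of any $P^{\oplus n}$, that is, for every $a$. A right exact functor which is additive on classes is exact. So $-\otimes x$ has a left adjoint $\Phi$, with unit $\eta$ say.

*Duals.* Let $\sigma_{a,b}:\Phi(a\otimes b)\to a\otimes\Phi b$ be the transpose of $a\otimes\eta_b$. Then $\sigma_{\mathbf 1,b}$ is invertible and

$$\sigma_{z\otimes a,b}=(z\otimes\sigma_{a,b})\,\sigma_{z,a\otimes b}.$$

Fix $b$ and put $Qa=\operatorname{coker}\sigma_{a,b}$. This functor is right exact, and the displayed equation gives epimorphisms $Q(z\otimes a)\to z\otimes Qa$. As $Q\mathbf 1=0$, equation 3.3 gives $QP=0$, and so $Q=0$. Hence every $\sigma_{a,b}$ is epic.

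Now Lemma 3.1 applies to $\Phi$ itself. By 3.3, the epimorphism $\sigma_{P,\mathbf 1}$ is invertible. By right exactness, so is every $\sigma_{a,\mathbf 1}$. Putting $v=\Phi\mathbf 1$, we conclude that

$$\mathcal A(a\otimes v,b)\longrightarrow\mathcal A(a,b\otimes x),\qquad f\longmapsto(f\otimes x)(a\otimes\eta_{\mathbf 1}),$$

is bijective for all $a$ and $b$. This says that $v$ is a right dual of $x$.

The last three steps used only the semisimplicity of $\mathbf 1$ and the positivity of $LM$. Both survive reversal of the tensor product, so $x$ also has a left dual. $\square$

Recall that an *r-category* is a monoidal category in which the objects $\mathbf 1^x$ exist and $x\mapsto\mathbf 1^x$ is an anti-equivalence. In the semisimple case this is weak rigidity [9, 10].

**Corollary 3.3.** *A finite r-category is autonomous if it is semisimple, or if it has simple unit and a flat projective generator. In particular, a finite semisimple monoidal category whose Grothendieck ring is a fusion ring is autonomous.*

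*Proof.* In each case condition (ii) holds and there is a flat projective generator. $\square$

## 4. Finite monoidal comonads

We return to a monoidal comonad $g$ on a monoidale $E$ in an arbitrary monoidal bicategory $\mathcal M$. A *point* of $E$ is a morphism $I\to E$. The points form a monoidal category under $*$.

**Definition 4.1.** The monoidal comonad $g$ is *finite* when:

(F1) $\mathcal M(I,E)$ is a finite $k$-linear category on which $x*-$, $-*x$ and composition with $g$ are linear and left exact;

(F2) a 2-cell between morphisms $E\otimes E\to E$ is invertible as soon as its composite with $x\otimes y$ is invertible for all points $x$ and $y$.

For finite $g$ we pass to opposite categories. Then $\mathcal C=\mathcal M(I,E)^{\mathrm{op}}$ is a finite monoidal category, on which $g$ induces a right exact opmonoidal monad $T$. Put $\mathcal A=\mathcal C^T$; this is $\mathcal M(I,E^g)^{\mathrm{op}}$ when $E^g$ exists. The forgetful functor $U:\mathcal A\to\mathcal C$ is exact, faithful and strong monoidal, and has a left adjoint $F$. If $G$ is a projective generator of $\mathcal C$, then $FG$ is a projective generator of $\mathcal A$, and $\mathcal A$ is a finite monoidal category.

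Cohoms of points become right internal homs, and $\kappa$ becomes

$$\pi_{a,x}:F(Ua\otimes x)\longrightarrow a\otimes Fx.$$

Here $\pi_{\mathbf 1,x}$ is invertible and

$$\pi_{z\otimes a,x}=(z\otimes\pi_{a,x})\,\pi_{z,Ua\otimes x}. \tag{4.1}$$

By (F2), $g$ is right Hopf if and only if all $\pi_{a,x}$ are invertible. On taking right adjoints in $x$, this is equivalent to the invertibility of all the comparisons 1.1.

We shall use a theorem of Auslander (see [17]): *if objects $m$ and $n$ of a finite category satisfy $\dim\operatorname{Hom}(m,b)=\dim\operatorname{Hom}(n,b)$ for all $b$, then $m\cong n$.*

**Theorem 4.2.** *Let $g$ be a finite monoidal comonad which takes injective points to points having left and right duals. Then $g$ is right Hopf if and only if, for all $a$ and $b$ in $\mathcal A$, the objects $U(b^a)$ and $(Ub)^{Ua}$ of $\mathcal C$ are isomorphic.*

*Proof.* Only sufficiency needs proof. Put $P=FG$. By hypothesis $UP=TG$ has both duals, so it is flat. Since $U$ is exact and faithful, $P$ is flat too, and we may use the matrices $L$ and $M$ of Section 3. Let $V$ be a right dual of $UP$.

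We have isomorphisms of vector spaces

$$\mathcal A(a\otimes P,b)\cong\mathcal C\big(G,U(b^a)\big)\cong\mathcal C\big(G,(Ub)^{Ua}\big)\cong\mathcal A\big(F(Ua\otimes G),b\big).$$

Auslander's theorem therefore gives an isomorphism of objects

$$F(Ua\otimes G)\cong a\otimes P\qquad\text{for each }a. \tag{4.2}$$

Let $Ka$ and $Qa$ be the kernel and cokernel of $\pi_{a,G}$. By 4.2 we have $[Ka]=[Qa]$. The functor $Q$ is right exact, and 4.1 gives epimorphisms $Q(P\otimes a)\to P\otimes Qa$. So Lemma 3.1 applies to $Q$. We need three facts.

(A) *If $e\prec\mathbf 1$ then $Qe=0$.*

The functor $F(U-\otimes G)$ is right exact, and it is additive on classes by 4.2. So it is exact, and $K$ preserves monomorphisms. As $K\mathbf 1=0$, we have $Ka=0$, and hence $Qa=0$, for every subobject $a$ of $\mathbf 1$. Now $e$ is a quotient of such an $a$, and $Q$ is right exact.

(B) *If $s$ is simple and $t$ is a non-zero subobject of $s\otimes P$, then $s\prec t\otimes P$.*

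The non-zero morphism $Ut\to Us\otimes UP$ transposes to a non-zero morphism $Ut\otimes V\to Us$. Since $V$ is a quotient of some $G^{\oplus n}$, there is a non-zero morphism $Ut\otimes G\to Us$. By adjunction and 4.2, there is a non-zero morphism $t\otimes P\to s$.

(C) *For each simple $s$ there is an $e\prec\mathbf 1$ with $s\prec P\otimes e$ and $e\prec P\otimes s\otimes P$.*

Let $e$ be a simple subobject of the image of the non-zero morphism $\mathbf 1\to s^s$. The inclusion $e\to s^s$ transposes to a non-zero morphism $s\otimes e\to s$. So $s\prec P\otimes e$ by 3.1.

An epimorphism $P\to s$ induces a monomorphism $s^s\to s^P$. Thus $e\prec s^P$, and so $e\prec s^P\otimes P$ by 3.1. Using the hypothesis twice, we have

$$U(s^P)\cong V\otimes Us\cong U(\mathbf 1^P)\otimes Us\cong U(\mathbf 1^P\otimes s).$$

By 4.2, the isomorphism class of $a\otimes P$ depends only on that of $Ua$. Hence $s^P\otimes P\cong\mathbf 1^P\otimes s\otimes P$. A last use of 3.1 gives $e\prec P\otimes s\otimes P$.

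Now suppose that $Qs\neq0$ for some simple $s$. Then $Ks$ has a simple subobject $t$, and $t\prec Qs$ because $[Ks]=[Qs]$. By 4.2, $t$ embeds in $s\otimes P$, so $s\prec t\otimes P$ by (B). Choose $e$ as in (C), and put $N=LM^2$, which commutes with $L$. By (A) we have $q[e]=0$. Therefore

$$\big(N(qL-Lq)\big)_{ee}=(NqL)_{ee}\ \ge\ (LM)_{es}\,M_{st}\,q_{ts}\,L_{se}\ >\ 0.$$

This contradicts Lemma 3.1.

So $Q$ vanishes on simple objects, and hence on all objects. Then $K=0$ as well, and every $\pi_{a,G}$ is invertible. Both sides of $\pi_{a,x}$ are right exact in $x$, so every $\pi_{a,x}$ is invertible. $\square$

When every point has duals, the hypothesis of Theorem 4.2 holds automatically and much less than an isomorphism is needed.

**Theorem 4.3.** *Let $g$ be a finite monoidal comonad for which $\mathcal C$ is autonomous. The following are equivalent:*

(i) *$g$ is right Hopf;*

(ii) *$g$ is left Hopf;*

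(iii) *$\mathbf 1^s\neq0$ in $\mathcal A$ for each simple $s$;*

(iv) *the unit of $\mathcal A$ is semisimple and, for each simple $s$, some $s\otimes b$ has a composition factor in common with it;*

(v) *$\mathcal A$ is autonomous.*

*Proof.* All objects of $\mathcal C$ are flat, and hence so are all objects of $\mathcal A$. Thus (iii), (iv) and (v) are equivalent by Theorem 3.2. If (i) holds then $U(\mathbf 1^s)$ is the right dual of the non-zero object $Us$, which gives (iii). If (v) holds then 1.1 is invertible, because strong monoidal functors preserve duals; this gives (i). Condition (v) is left-right symmetric, so it is also equivalent to (ii). $\square$

## 5. Quantum groupoids

Let $\mathcal V$ be a braided autonomous finite monoidal category, and let $\mathcal M=\mathrm{Comod}(\mathcal V)$ as in [3]. Every monoidal comonad in $\mathcal M$ is finite. Indeed, the points of $E$ are the $E$-comodules in $\mathcal V$, which form a finite category, and composition of comodules is left exact. Composing a 2-cell with the tensor square of the regular comodule returns its underlying morphism in $\mathcal V$, which gives (F2).

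A *quantum category* [18] is a monoidal comonad on a monoidale $C^\circ\otimes C$. It is a *quantum groupoid* [3] when the comonad is Hopf, which we take to mean right Hopf. So Theorems 4.2 and 4.3 are criteria for a quantum category in $\mathcal V$ to be a quantum groupoid.

Take $\mathcal V$ to be finite-dimensional vector spaces, and let $R$ be the algebra dual to $C$. Linear duality identifies $\mathcal C$ with the category of finite-dimensional $R$-bimodules, where $z^x=\operatorname{Hom}_{R}(x,z)$ consists of left module maps. Then $T=H\otimes_{R^e}-$ for a finite-dimensional $R$-bialgebroid $H$ (see [19]). The category $\mathcal A$ consists of the finite-dimensional $H$-modules, and $b^a=\operatorname{Hom}_H(a\otimes_RH,b)$. For $G=R^e$, the object $TG$ is the bimodule underlying the regular $H$-module. It has both duals exactly when it is projective on each side.

**Corollary 5.1.** *Let $H$ be a finite-dimensional bialgebroid which is projective on each side over its base $R$. Then $H$ is right Hopf if and only if*

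$$\operatorname{Hom}_H(a\otimes_RH,b)\cong\operatorname{Hom}_R(a,b)$$

*as $R$-bimodules, for all finite-dimensional $H$-modules $a$ and $b$. If $R$ is semisimple, projectivity is automatic, and $H$ is Hopf on both sides as soon as $\operatorname{Hom}_H(s\otimes_RH,R)\ne0$ for every simple $H$-module $s$.* $\square$

The theorem of [3] reaches only the case of separable $R$. To see this, note that $\hat p$ is represented, after dualizing, by $R^e\otimes_RR^e$. It has the required adjoint exactly when this module is projective for the actions coming from $E^\circ\otimes E$. For those actions it is the external tensor product of the bimodule $R$ with a free module. So $C^\circ\otimes C$ is right coclosed exactly when $R$ is a projective bimodule.

We now show that the two hypotheses of Theorem 4.2 are needed, even when the isomorphisms are natural.

**Example 5.2.** *Dualizability cannot be omitted.* Let $R$ be the path algebra of the Kronecker quiver, and let $c$ be the bimodule $R^*$. As $R$ is hereditary, the image of a map from an injective module to a projective one is both injective and projective. The Kronecker algebra has no non-zero module of that kind. Hence

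$$R^c=0,\qquad c\otimes_Rc\cong\operatorname{Hom}_R(c,R)^*=0,\qquad c^c\cong R.$$

Let $\Gamma$ be a group of order $4$. Let $\mathcal A$ be the split semisimple category whose simple objects are the elements of $\Gamma$ and one further object $w$. Give it trivial associativity constraints and the tensor product

$$\gamma\otimes\gamma'=\gamma\gamma',\qquad\gamma\otimes w=w=w\otimes\gamma,\qquad w\otimes w=0.$$

Define $U\gamma=R$ and $Uw=c\oplus c$. With the unit isomorphisms as its tensor constraints, $U$ is an exact faithful strong monoidal functor to $R$-bimodules. It is therefore the forgetful functor of a finite-dimensional bialgebroid.

The internal homs of $\mathcal A$ are

$$b^\gamma=\gamma^{-1}\otimes b,\qquad\gamma^w=0,\qquad w^w=\bigoplus_{\gamma\in\Gamma}\gamma.$$

Since $(U\gamma)^{Uw}=0$ and $(Uw)^{Uw}\cong M_2(k)\otimes R\cong R^{\oplus4}$, we have $U(b^a)\cong(Ub)^{Ua}$ for all $a$ and $b$. These isomorphisms can be chosen natural because $\mathcal A$ is split semisimple. However, for $a=b=w$, the comparison 1.1 sends each of the four summands into the scalar matrices. So this quantum category is not a quantum groupoid.

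The same construction works with the bimodules replaced by the split semisimple category on two simple objects $\mathbf 1$ and $c$, where $c\otimes c=0$. The corresponding monoidale is right coclosed, since every comodule between finite split cosemisimple coalgebras has both adjoints. Thus coclosedness of $E$ is no substitute for dualizability.

**Example 5.3.** *Finiteness cannot be omitted, even when $C=k$.* We use the linearized category of $\mathfrak{sl}_2$-crystals, whose failure to be autonomous is discussed in [10] and [12]. It is split semisimple, with simple objects $B_n$ for $n\ge0$ obeying the Clebsch-Gordan rule. Taking the vector space spanned by a crystal is a faithful strong monoidal functor, under which $B_n$ has dimension $n+1$. So this is the category of finite-dimensional comodules over a bialgebra, that is, over a quantum category on $k$ in the category of all vector spaces.

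The multiplicity of $B_n$ in $B_m\otimes B_l$ is symmetric in $l$ and $n$. Hence the cohom $\langle B_m,B_n\rangle$ exists and is isomorphic to $B_m\otimes B_n$. Its dimension $(m+1)(n+1)$ is that of the cohom of the underlying vector spaces. So the forgetful functor preserves cohoms of finite-dimensional comodules up to natural isomorphism.

A dual of $B_1$, on either side, would have to be $B_1$. But the copy of $B_0$ in $B_1\otimes B_1$ is spanned by a single pure tensor, so it cannot be a coevaluation. The bialgebra is therefore neither left nor right Hopf.

We do not know whether projectivity on one side suffices in Corollary 5.1. Nor do we know whether the flat projective generator can be dispensed with in Corollary 3.3, as it can for braided pivotal categories with simple unit [11].
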